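# THE DIMENSION OF STELLAR ARRHYTHMIAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irregular pulsations of R Scuti and AC Herculis have been attributed to dynamics of dimension 4 and 3, because global polynomial fits succeed with that many delays and give Lyapunov dimensions just above 3 and 2. We prove a corrected form of this inference. Let the attractor have dimension $D$, with $d-1<D<d$, and put $\gamma=D-d+1$. For a typical observable, the error of the fit with $d$ delays tends to zero whatever the dimension of the dynamics. What decides that dimension is the rate of decay with the polynomial degree $p$. Every power rate is attainable if and only if the dynamics is $d$-dimensional to every order of smoothness. Any rate faster than $p^{-1/\gamma}$ already forces the fitted Jacobians to converge, with no spurious Lyapunov exponent. We deduce a zero–one test for the dimension from a single light-curve, and consistent exponents in the presence of self-intersections and small noise. The work is theoretical, and no observations are reanalyzed.

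## 1. Introduction

Many pulsating stars repeat their cycles with great precision. The RV Tauri stars do not, and their deep and shallow minima alternate erratically. Buchler [1], reviewing work with Kolláth, Serre and Mattei [2], argued that this behavior is low dimensional chaos. A polynomial map fitted to $d$ delayed magnitudes reproduces R Sct for $d=4$ and AC Her for $d=3$. In both cases the Lyapunov dimension $d_L$ of the map lies between $d-1$ and $d$. The phase-space dimension, squeezed between $d_L$ and $d$, was inferred to be $d$. The method has since been applied to other stars [3,4].

When is this inference valid? The classical embedding theorem [5] asks for more than $2D$ delays, so it does not apply. Barański, Gutman and Śpiewak [6,7] showed that $D$ is the threshold for reconstructing almost every state, irrespective of the dimension $m$ of the phase-space. Śpiewak showed that the exact delay dynamics approximates the true exponents when $d>m$ [8]. He also showed that, for rapidly mixing systems, the false nearest neighbor method returns a value between $D$ and $m+1$ [9]. Shumaylov et al. [10] proved that an attractor of dimension above $m-1$ determines an analytic vector field. For a fully observed state they also proved stability of least squares, in a fixed finite-dimensional class or with regularization.

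These results do not determine the dimension of the dynamics. Nor do they control the derivatives of an unregularized fit of growing degree on a fractal attractor. We do both in the range $d-1<D<d$, where the two stars are reported to lie. We assume no mixing, hyperbolicity, analyticity or upper bound on $m$.

## 2. The observational data

We model the star by a $C^\infty$ diffeomorphism $T$ from an open subset of $\mathbb R^m$ onto its image. It advances the state by one delay. The pulsation is described by an ergodic invariant probability $\mu$ with compact support $\Omega$. The light-curve is $s_j=h(T^jx)$, where $h$ is $C^\infty$. Put

$$\phi=(h,h\circ T,\dots,h\circ T^{d-1}),\qquad y=h\circ T^d,\qquad \nu=\phi_*\mu .$$

The data are the pairs $X_j=\phi(T^jx)$ and $y_j=s_{j+d}$.

The lower local dimension $\liminf_{\rho\to0}\log\mu(B(x,\rho))/\log\rho$ is almost everywhere (a.e.) equal to a constant $D$. Thus $\mu$ is carried by a set of Hausdorff dimension $D$, and sets of smaller dimension are null. Throughout we assume

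$$d-1<D<d,\qquad \gamma=D-d+1. \tag{1}$$

Since $D>0$ and $\mu$ is ergodic, the periodic points are null.

**Definition.** For an integer $k\ge1$, the *dimension of the dynamics of order $k$*, written $d_k$, is the least dimension of a $C^k$ submanifold of $\mathbb R^m$ with positive $\mu$-measure.

By ergodicity, the forward and backward iterates of such a submanifold carry all of $\mu$. By (1),

$$d\le d_1\le d_2\le\dots\le m.$$

If the attractor lies in a $d$-dimensional $C^k$ phase-space, then $d_k=d$. For each $k$ we fix a submanifold realizing $d_k$, and call it and its iterates the *patches* of order $k$.

A statement holds for *typical* $h$ if, for every $h_0$, it holds for $h=h_0+u$ with Lebesgue-almost every polynomial $u$ of degree at most $2d+1$.

**Lemma 1.** *For typical $h$ the following hold.*

1. *The map $\phi$ is injective on a Borel set of full measure.*
2. *At $\mu$-a.e. point of each patch $\Sigma$, the differentials of $\phi$ and of $(\phi,y)$ have maximal rank on $T_x\Sigma$.*
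3. *The lower local dimension of $\nu$ is a.e. $D$.*

*Proof.* Part 1 is the probabilistic Takens theorem [6, Theorems 1.2 and 4.3]. It applies to an injective Lipschitz map and a measure that is carried by a set of dimension below $d$ and gives no mass to periodic points.

A polynomial of degree $2d+1$ can have arbitrary gradients at $d+1$ distinct points. For nonperiodic $x$, the linear map taking $u$ to the differentials of $u,u\circ T,\dots,u\circ T^d$ at $x$ is therefore onto. Matrices of deficient rank form a null set, so Fubini's theorem gives part 2.

Part 3 follows the energy method of Sauer and Yorke [11]. Take $x\ne x'$ in a small ball about a nonperiodic point. By the surjectivity just noted and continuity, the affine map

$$u\mapsto\frac{\phi(x)-\phi(x')}{|x-x'|}\in\mathbb R^d$$

has its $d$-th singular value bounded below, uniformly in $x,x'$. Hence for $s<D<d$ and any $M$,

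$$\int_{|u|\le M}|\phi(x)-\phi(x')|^{-s}\,du\le C|x-x'|^{-s}.$$

Now $\mu$ is a countable sum of measures of finite $s$-energy, each living in such a ball. For a.e. $u$ their images also have finite $s$-energy. So $\nu$ gives no mass to sets of dimension below $s$, and its lower local dimension is a.e. at least $s$. Let $s\uparrow D$. The opposite inequality holds because $\phi$ is Lipschitz. ∎

From now on $h$ is typical. Part 3 shows that $\gamma$ is a property of the observed delay vectors. It also shows that the zero set of a nonzero polynomial is $\nu$-null. Finally, for $0<\gamma'<\gamma$ and $\eta>0$ it gives a compact set $K$ with $\nu(K)>1-\eta$ such that

$$\nu(K\cap I)\le C\rho^{\,d-1+\gamma'}\quad\text{for every cube $I$ of side }\rho. \tag{2}$$

## 3. The global flow reconstruction

Following [1,2], we approximate $y$ by $P\circ\phi$, where $P$ is a polynomial of degree at most $p$ in $X=(X^1,\dots,X^d)$. The reconstructed map and its Jacobian are

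$$F_P(X)=(X^2,\dots,X^d,P(X)),\qquad J_P=DF_P .$$

We use the same notation for any $C^1$ function in place of $P$. Fix a cube $W$ containing the $(d+1)$-neighborhood of $\phi(\Omega)$.

We need two published facts.

*Tube volumes* [12]. Let $Z\subset\mathbb R^d$ be the zero set of a nonzero polynomial of degree at most $q$. For bounded $\rho$, the points of a fixed ball within distance $\rho$ of $Z$ have volume at most $C\sum_{i=1}^d(q\rho)^i$.

*Jackson's theorem* [13]. If $f\in C^k(\mathbb R^d)$ has compact support, there are polynomials $Q_p$ of degree at most $p$ with

$$\sup_W|\partial^\alpha(f-Q_p)|\le C_f\,p^{|\alpha|-k},\qquad|\alpha|\le k. \tag{3}$$

The difficulty is that a polynomial can be small on a fractal and steep across it. Brudnyi and Brudnyi [14] obtained Remez and Markov inequalities on Ahlfors regular sets of dimension above $d-1$. Attractors need not be regular, so we use an inequality with an exceptional set.

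**Lemma 2.** *Fix $k\geq 1$. Let $R$ be a polynomial of degree at most $p$, and let $\varepsilon>0$ and $0<\rho\le1/p$. There is an open set $E$ such that $E\cap W$ meets at most $Cp\rho^{1-d}$ cubes of the grid of side $\rho$, and such that $X\notin E$ and $|R(X)|\le\varepsilon$ imply*

$$|\partial^\alpha R|\le\varepsilon\rho^{-|\alpha|}\quad\text{on }B(X,\rho),\qquad|\alpha|\le k .$$

*The constant $C$ depends only on $d$, $k$ and $W$.*

*Proof.* Put $\varepsilon_\alpha=\varepsilon\rho^{-|\alpha|}$. Multiply together those polynomials $(\partial^\alpha R)^2-\varepsilon_\alpha^2$, $|\alpha|\le k$, that are not identically zero. The product has degree at most $Cp$. Let $Z$ be its zero set, and let $E$ be the open $\rho$-neighborhood of $Z$. The grid cubes meeting $E\cap W$ lie within $(1+\sqrt d)\rho$ of $Z$. By the tube bound their total volume is at most $Cp\rho$, which gives the count.

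If $X\notin E$, the open ball $B=B(X,\rho)$ misses $Z$. So for each $\alpha$, either $|\partial^\alpha R|\le\varepsilon_\alpha$ throughout $B$, or $|\partial^\alpha R|>\varepsilon_\alpha$ throughout $B$. For $\alpha=0$ the first alternative holds, since $|R(X)|\le\varepsilon$.

Suppose the first holds for $\alpha$ and the second for $\alpha+e_i$. Then $\partial_i\partial^\alpha R$ has constant sign on $B$ and modulus above $\varepsilon_\alpha/\rho$. So $\partial^\alpha R$ changes by more than $2\varepsilon_\alpha$ along the diameter parallel to $e_i$, which is impossible. Induction on $|\alpha|$ completes the proof. ∎

Combined with (2), the lemma gives

$$\nu(K\cap E)\le Cp\rho^{\gamma'}. \tag{4}$$

This is small once $\rho$ is somewhat below $p^{-1/\gamma}$, and it is the source of the exponent $1/\gamma$. The next lemma turns fast approximation into smoothness. Its cut-off series is Pleśniak's device [15].

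**Lemma 3.** *Let $P_n$ have degree at most $2^n$. Suppose that $P_{n+1}-P_n=O(2^{-nr})$ at each point of a Borel set $G$, and let $1\le k<\gamma r$. For every $\eta>0$ there are a compact $K\subset G$ with $\nu(G\setminus K)<\eta$ and a function $f\in C^k(\mathbb R^d)$ such that $\partial^\alpha P_n\to\partial^\alpha f$ on $K$ for all $|\alpha|\le k$.*

*Proof.* Choose $\gamma'<\gamma$ and $a$ with $1/\gamma'<a<r/k$. Note that $a>1$. Put $R_n=P_{n+1}-P_n$ and $\rho_n=2^{-an}$.

Take a compact $K_0\subset G\cap\phi(\Omega)$ with $\nu(G\setminus K_0)<\eta/2$, on which (2) holds and $|R_n|\le M2^{-nr}$ for all $n$. For large $n$, apply Lemma 2 to $R_n$ with $\varepsilon=M2^{-nr}$ and $\rho=\rho_n$. By (4), the exceptional sets satisfy

$$\nu(K_0\cap E_n)\le C2^{n(1-a\gamma')},$$

which is summable. So for large $n_0$ the compact set $K=K_0\setminus\bigcup_{n\ge n_0}E_n$ has the required measure.

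Choose smooth functions $\chi_n$, equal to 1 near $K$ and supported in its $\rho_n$-neighborhood, with $|\partial^\alpha\chi_n|\le C\rho_n^{-|\alpha|}$. Lemma 2 and Leibniz's rule give $\|\chi_nR_n\|_{C^k}\le C2^{-n(r-ak)}$. Hence

$$f=P_{n_0}+\sum_{n\ge n_0}\chi_nR_n$$

converges in $C^k$. Each partial sum coincides near $K$ with the corresponding $P_n$. ∎

We now relate smooth recurrences in the light-curve to the dimension of the dynamics.

**Lemma 4.** *If $d_k=d$, then for every $\eta>0$ there is a compactly supported $f\in C^k(\mathbb R^d)$ with $y=f\circ\phi$ on a set of measure above $1-\eta$. Conversely, if $y=f\circ\phi$ on a set of positive measure for some $f\in C^k(\mathbb R^d)$, then $d_k=d$.*

*Proof.* Let $d_k=d$. By Lemma 1, almost every point lies in one of countably many open pieces $U_i$ of patches on which $\phi$ is a $C^k$ diffeomorphism onto an open subset of $\mathbb R^d$. Choose finitely many disjoint compact sets $K_i\subset U_i$, inside the injectivity set of $\phi$, with total measure above $1-\eta$. Their images are disjoint compact sets. Join the functions $y\circ(\phi|_{U_i})^{-1}$ using cut-offs with disjoint supports, each equal to 1 on $\phi(K_i)$. This gives $f$.

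For the converse, suppose $d_k>d$. The $C^k$ function $\psi=y-f\circ\phi$ vanishes on a subset of positive measure of some patch $\Sigma$ of order $k$. By Lemma 1, the differential of $(\phi,y)$ maps $T_x\Sigma$ onto $\mathbb R^{d+1}$ a.e., so $d\psi\ne0$ on $T_x\Sigma$ a.e. The regular zeros of $\psi|_\Sigma$ then form a $C^k$ submanifold of dimension $d_k-1$ with positive measure. This contradicts the definition of $d_k$. ∎

For exponents $\lambda_1\ge\lambda_2\ge\dots$, and $s=j+\theta$ with $j$ an integer and $0<\theta\le1$, put

$$S(s)=\lambda_1+\dots+\lambda_j+\theta\lambda_{j+1},\qquad S(0)=0.$$

The Lyapunov dimension is $d_L=\sup\{s:S(s)\ge0\}$. We write $d_L(T)$ for its true value, and $\sigma_i$ for the $i$-th largest singular value of a matrix.

**Lemma 5.** *Suppose $d_1=d$. There is a measurable field of invertible $d\times d$ matrices $A(x)$ with the following properties.*

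1. *For every $C^1$ function $f$, we have $J_f(\phi(x))=A(x)$ at a.e. $x$ for which $y(x)=f(\phi(x))$.*
2. *Put $A_n(x)=A(T^{n-1}x)\cdots A(x)$. Then $n^{-1}\log\sigma_i(A_n)\to\lambda_i$ in probability, where $\lambda_1,\dots,\lambda_d$ are $d$ of the true Lyapunov exponents, counted with multiplicity.*
3. *Their Lyapunov dimension satisfies $D\le d_L(A)\le d_L(T)$. If the Kaplan–Yorke equality $D=d_L(T)$ holds, they are the $d$ largest true exponents.*

*Proof.* Let $\Sigma$ be a patch of order 1 and $\psi$ a $C^1$ function. Then $d\psi$ vanishes on $T_x\Sigma$ at a.e. zero of $\psi$ in $\Sigma$, because the regular zeros form a $(d-1)$-manifold, which is null.

Apply this to local defining functions of a second patch. It shows that two patches have the same tangent space at a.e. common point. So $V(x)=T_x\Sigma$ is well defined a.e., and $DT\,V(x)=V(Tx)$. By Lemma 1, $L(x)=D\phi(x)|_{V(x)}$ is invertible a.e. Define

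$$A(x)=L(Tx)\,DT(x)\,L(x)^{-1}.$$

Part 1 follows by applying the first observation to the components of $\phi\circ T-F_f\circ\phi$.

For part 2, note that $A_n(x)=L(T^nx)\,DT^n(x)\,L(x)^{-1}$. The distribution of $\|L(T^nx)^{\pm1}\|$ does not depend on $n$. So $n^{-1}\log\sigma_i(A_n)$ has the same limit in probability as the corresponding quantity for $DT^n|_V$. By Oseledets' theorem, the spectrum of an invariant subbundle is part of the full spectrum.

In particular $\lambda_i$ is at most the $i$-th true exponent, so $d_L(A)\le d_L(T)$. For the lower bound we adapt the covering argument behind Ledrappier's inequality [16]. Let $s=j+\theta\le d$ with $S(s)<0$, so that $\lambda_{j+1}<0$. We must show $D\le s$. Put

$$H=\sum_{i\le j}(\lambda_i-\lambda_{j+1}).$$

Fix $\varepsilon>0$. For large $n$ there is a set $K$ with $\mu(K)>1-\varepsilon$, made of finitely many disjoint compact subsets of patches, on which $\sigma_i(DT^n|_V)\le e^{n(\lambda_i+\varepsilon)}$ for all $i$. Put $b=e^{n\lambda_{j+1}}$.

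Let $B$ be a ball of radius $\rho\le\rho_0$, with $\rho_0$ small. Then $T^n(K\cap B)$ lies within $o(\rho)$ of a $d$-dimensional ellipsoid with semiaxes at most $2\rho e^{n(\lambda_i+\varepsilon)}$. It is therefore covered by $Ce^{n(H+d\varepsilon)}$ balls of radius $b\rho$. Since $T$ is Lipschitz on $\Omega$, the set $T^n(\Omega\cap B)$ is covered by $e^{C'n}$ such balls. The constants $C,C'\ge1$ do not depend on $n$ or $\varepsilon$.

Consider the points for which at most $2\varepsilon\ell$ of the iterates $x,T^nx,\dots,T^{n(\ell-1)}x$ fall outside $K$. By Markov's inequality they have measure at least $1/2$, and so does their image under $T^{n\ell}$. There are at most $2^\ell$ patterns of visits to $K$. Iterating the two covers, this image is covered by

$$C_0(2C)^\ell\exp\{n\ell(H+d\varepsilon+2C'\varepsilon)\}$$

balls of radius $b^\ell\rho_0$, with $C_0$ independent of $\ell$. Letting $\ell\to\infty$ gives

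$$D\le\frac{H+(d+2C')\varepsilon+n^{-1}\log 2C}{|\lambda_{j+1}|}.$$

Now let $n\to\infty$ and then $\varepsilon\to0$. We obtain $D\le H/|\lambda_{j+1}|<s$, as required.

Finally, suppose $D=d_L(T)$. The functions $S$ for $A$ and for $T$ then both vanish at $D\in(d-1,d)$. Each $\lambda_i$, $i\le d$, enters $S(D)$ with positive weight and is at most the $i$-th true exponent. Hence all $d$ are equal to their true counterparts. ∎

## 4. Results

We say that polynomials $P_n$ of degree at most $p=2^n$ have *rate $r$ at $x$* if

$$y(x)-P_n(\phi(x))=O(p^{-r}).$$

**Theorem 1 (dimension and exponents).** *Assume (1), and let $h$ be typical.*

*(a) If $d_k=d$, then for every $r<k$ some sequence has rate $r$ almost everywhere.*

*(b) If some sequence has rate $r$ on a set of positive measure, then $d_k=d$ for every $1\le k<\gamma r$.*

*(c) If in (b) we have $r>1/\gamma$, then $J_{P_n}(\phi(x))\to A(x)$ at almost every point of that set. The exponents of $A$ are all true exponents, and $D\le d_L(A)\le d_L(T)$.*

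*In particular, $d_k=d$ for all $k$ if and only if every rate is attainable.*

*Proof.* (a) Take functions $f_i$ from Lemma 4 with $\eta=2^{-i}$. By the Borel–Cantelli lemma, a.e. $x$ satisfies $y(x)=f_i(\phi(x))$ for all large $i$. Let $i(n)\to\infty$ so slowly that $C_{f_{i(n)}}2^{-nk}\le2^{-nr}$ for large $n$. Take for $P_n$ the Jackson polynomial (3) of $f_{i(n)}$ of degree $2^n$.

(b) Let $G_0$ be the set where the rate holds. Its image lies in the Borel set $G$ where $P_{n+1}-P_n=O(2^{-nr})$. Apply Lemma 3 with $\eta<\mu(G_0)$. On $G_0\cap\phi^{-1}K$, which has positive measure, we have $y=\lim P_n\circ\phi=f\circ\phi$. Lemma 4 gives $d_k=d$.

(c) Take $k=1$ in this argument. On $G_0\cap\phi^{-1}K$ the Jacobians converge to $J_f\circ\phi$, which equals $A$ a.e. by Lemma 5. Let $\eta\to0$. The remaining claims are in Lemma 5. ∎

The theorem applies directly to the least squares fit of [1], in the limit of a long record. Suppose its root mean square error is $O(p^{-r'})$ with $r'>1/\gamma$. For $r<r'$, the sum $\sum_n4^{nr}|y-P_n\circ\phi|^2$ is integrable, so the fits have rate $r$ almost everywhere. Thus this decay certifies both $d_1=d$ and the absence of spurious exponents. It requires no prior knowledge of $m$.

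The dimension can also be read from a single orbit when the delay map has self-intersections. Let $\Pi_N(n_0,n_1)$ be the largest fraction of the indices $j<N$ for which

$$|y_j-P_n(X_j)|\le2^{-nr}\quad\text{for all }n_0\le n\le n_1 .$$

The maximum is over all choices of polynomials $P_n$ of degree at most $2^n$. Put

$$\Pi(r)=\lim_{n_0\to\infty}\ \lim_{n_1\to\infty}\ \limsup_{N\to\infty}\Pi_N(n_0,n_1).$$

The two outer limits exist by monotonicity.

**Theorem 2 (zero–one test).** *Assume (1), and let $h$ be typical. For $\mu$-a.e. initial state and every $r>0$:*

- *$\Pi(r)=1$ if $d_k=d$ for some $k>r$;*
- *$\Pi(r)=0$ if $d_k>d$ for some $k<\gamma r$.*

*Hence either $d_k=d$ for all $k$ and $\Pi\equiv1$, or $\Pi(r)=0$ for all large $r$.*

*Proof.* In the first case take $f$ from Lemma 4. For large $n_0$, its Jackson polynomials meet all the tolerances wherever $y=f\circ\phi$. By the ergodic theorem this happens with frequency above $1-\eta$, and $\eta$ is arbitrary.

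In the second case, take an orbit whose empirical measures converge weakly to $\mu$, and suppose $\Pi(r)>c>0$. Then there are an $n_0$, lengths $N_i\to\infty$, and polynomials $P_n^{(i)}$ for $n_0\le n\le i$, which meet all the tolerances on a fraction above $c$ of the first $N_i$ data.

For fixed $n$, the coefficients of $P_n^{(i)}$ are bounded in $i$. Otherwise a normalized subsequence would converge to a nonzero polynomial $R$. Weak convergence would give $\nu\{|R|\le\varepsilon\}\ge c$ for every $\varepsilon>0$, whereas $\nu\{R=0\}=0$.

A diagonal subsequence therefore gives limits $P_n$ for all $n\ge n_0$. For each $n_1$, weak convergence shows that the closed set

$$\{x\in\Omega:\ |y-P_n\circ\phi|\le2\cdot2^{-nr}\ \text{ for }n_0\le n\le n_1\}$$

has measure at least $c$. These sets decrease with $n_1$, so the $P_n$ have rate $r$ on a set of measure at least $c$. Theorem 1(b) then gives $d_k=d$, a contradiction. ∎

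We turn to noisy data and synthetic signals. Tildes denote quantities built from observed values $\tilde s_j$. A *consensus fit* is a polynomial of degree at most $p$ that minimizes the number of $j<N$ with $|\tilde y_j-P(\tilde X_j)|>p^{-r}$. This fitting criterion goes back to Fischler and Bolles [17].

**Theorem 3 (noisy data).** *Assume (1), and let $h$ be typical. Suppose $d_k=d$, and take $1/\gamma<r<k$ and $0<\beta<r-1/\gamma$. Let the errors be arbitrary subject to $|\tilde s_j-s_j|\le p^{-k}$, and let $P$ be any consensus fit. For $\mu$-a.e. initial state,*

$$\lim_{p\to\infty}\limsup_{N\to\infty}\frac1N\#\{j<N:\ \|J_P(\tilde X_j)-A(T^jx)\|>p^{-\beta}\}=0. \tag{5}$$

*Let $\hat\lambda_i$ be the median over $j<N$ of $n^{-1}\log\sigma_i\big(D(F_P^n)(\tilde X_j)\big)$. These are the exponents of $n$-step synthetic signals started at the data points. Then*

$$\lim_{n\to\infty}\limsup_{p\to\infty}\limsup_{N\to\infty}|\hat\lambda_i-\lambda_i|=0,\qquad i=1,\dots,d. \tag{6}$$

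*If $y=f\circ\phi$ a.e. for a single $f\in C^k(\mathbb R^d)$, as for a true embedding, then (5) and (6) also hold for ordinary least squares.*

*Proof.* Note that $k\ge2$. Fix $\eta>0$. Lemmas 4 and 5 give a compactly supported $f\in C^k$ and a set $G$ with $\mu(G)>1-\eta$, on which $y=f\circ\phi$ and $J_f\circ\phi=A$. Let $Q=Q_p$ be as in (3). Below, $o(1)$ refers to $N\to\infty$ followed by $p\to\infty$.

If $T^jx\in G$, then $|\tilde y_j-Q(\tilde X_j)|\le Cp^{-k}$, which is below $p^{-r}$ for large $p$. So $Q$ misses the tolerance on a fraction at most $\eta+o(1)$ of the data. By minimality the same is true of $P$. Apart from a fraction $2\eta+o(1)$ of the indices, we therefore have

$$T^jx\in G\quad\text{and}\quad|(P-Q)(\tilde X_j)|\le2p^{-r}.$$

Choose $\gamma'<\gamma$ and $a$ with $1/\gamma'<a<r-\beta$. Apply Lemma 2 to $P-Q$, with $\varepsilon=2p^{-r}$ and $\rho=p^{-a}$. The errors are smaller than $\rho$. So $\tilde X_j\in E$ forces $X_j$ into one of at most $Cp\rho^{1-d}$ grid cubes.

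Take $K$ as in (2), and apply the ergodic theorem to $K$ and to its intersections with the finitely many grid cubes. Uniformly in $P$, the fraction of indices with $\tilde X_j\in E$ is at most

$$\eta+Cp^{1-a\gamma'}+o(1)=\eta+o(1).$$

Call the remaining indices good. Their fraction is at least $1-3\eta-o(1)$. At a good index, Lemma 2 and (3) give

$$|P-f|\le Cp^{-r},\qquad|\nabla(P-f)|\le Cp^{a-r}\quad\text{on }B(\tilde X_j,\rho). \tag{7}$$

Since $\nabla f$ is Lipschitz and $a-r<-\beta$, letting $\eta\to0$ proves (5).

Now fix $n$, and suppose that $j,\dots,j+n-1$ are all good. This excludes a fraction at most $3n\eta+o(1)$ of the indices. The map $F_f$ is Lipschitz and sends $X_{j+t}$ to $X_{j+t+1}$ for $t<n$. Induction using (7) therefore gives

$$|F_P^t(\tilde X_j)-X_{j+t}|\le C_np^{-r},\qquad t\le n .$$

The induction is legitimate because $p^{-r}=o(\rho)$, so the synthetic signal stays in the balls of (7). It follows that $D(F_P^n)(\tilde X_j)-A_n(T^jx)\to0$, uniformly over these indices.

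Outside a set of measure $\eta$, the singular values of $A_n$ are bounded away from zero. Since $\eta$ is arbitrary, the logarithms of the two sets of singular values agree to any prescribed accuracy on a fraction $1-o(1)$ of the indices.

By Lemma 5, for any $\varepsilon>0$ and all large $n$, the set where $|n^{-1}\log\sigma_i(A_n)-\lambda_i|>\varepsilon$ has measure below $1/4$. By the ergodic theorem the median is eventually within $2\varepsilon$ of $\lambda_i$. This proves (6).

For least squares, cut $f$ off outside $W$ and take $G$ of full measure. The root mean square residual of $P$ is at most that of $Q$, which is at most $Cp^{-k}$. By Chebyshev's inequality, $P$ misses the tolerance on a fraction at most $C^2p^{2(r-k)}$. That is the only property of $P$ used above. ∎

At noise amplitude $\delta$ one takes $p\approx\delta^{-1/k}$. Away from a vanishing fraction of the data, the Jacobians are then accurate to any power of $\delta$ below $1-1/(\gamma k)$.

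Four points place these theorems in context.

**(1) A vanishing error does not give the dimension.** By Lemma 1, $y$ is a.e. a Borel function of $\phi$, and polynomials are dense in $L^2(\nu)$. So the least squares error with $d$ delays always tends to zero. With fewer delays it typically does not [7]. This diagnostic therefore returns the integer just above $D$, whatever the $d_k$ may be.

For an example, take the product of three solenoid maps

$$(\theta,z)\mapsto(2\theta,\ 2^{-30}z+\tfrac12e^{i\theta}),$$

each with its natural measure. Each factor is mixing and has exact dimension $1+1/30$. The product has $D=d_L=3.1$, the value reported for R Sct, and its error vanishes with four delays.

Nevertheless $d_1\ge6$. To see this, let $\Sigma$ be a $C^1$ manifold. Suppose $T_x\Sigma$ meets the tangent space of one factor in dimension at most 1. Then the slice of $\Sigma$ through $x$ in that factor lies locally in a $C^1$ curve, and curves are null. By Fubini's theorem such points $x$ are null. So at a.e. point $T_x\Sigma$ contains a plane from each factor. Theorem 1 shows that for this attractor no rate above 10 is possible on any set of positive measure.

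**(2) The threshold $1/\gamma$ in Lemma 3 is sharp.** Let $q(t)=t^2-c$ with $c>2$, and let $\omega$ be the balanced measure on its real Julia set. The dimension of $\omega$ is $\gamma=\log2/\chi$, where $\chi=\int\log|q'|\,d\omega$. Let $\nu$ be the product of $\omega$ with Lebesgue measure on $[0,1]^{d-1}$, and put

$$P_n(X)=\sum_{i=1}^n2^{-ir}q^{\circ i}(X^1).$$

The increments are $O(2^{-nr})$ on the support of $\nu$. Since $q^{\circ i}$ is orthogonal to all polynomials of lower degree [18], the $P_n$ are the least squares fits of their limit.

By the ergodic theorem, the derivative of the $n$-th increment has size $2^{n(1/\gamma-r)+o(n)}$ a.e. For $r<1/\gamma$ the gradients thus diverge almost everywhere. This example concerns the approximation step. We do not claim that it arises from a typical observable.

**(3) The condition $D>d-1$ is needed to recover $d$ exponents.** Take a hyperbolic automorphism of a $(d-1)$-torus with its Haar measure, and add a variable $z\mapsto\lambda z$ with $0<\lambda<1$. Then $D=d-1$. The attractor is $z=0$, so no light-curve depends on the exponent $\log\lambda$.

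**(4) The required rates are steep for the two stars.** The table uses the reconstructions of minimal dimension in [1], provisionally identifying $D$ with $d_L$.

| Star | $d$ | $d_L$ | threshold $1/\gamma$ |
|---|---|---|---|
| R Sct | 4 | 3.05–3.19 | about 5–20 |
| AC Her | 3 | 2.05–2.23 | about 4–20 |

The published errors, for degrees 3 to 6 on short and noisy records, cannot establish such rates. Our theorems therefore neither confirm nor refute the values 4 and 3.

## 5. Conclusions

When the dimension of the attractor lies between $d-1$ and $d$, the global flow reconstruction does contain the answer to whether the dynamics is $d$-dimensional. The answer is carried by the decay of the residual with the polynomial degree. Decay faster than $p^{-1/\gamma}$ implies that the motion takes place on $d$-dimensional differentiable patches, and that all $d$ reconstructed exponents belong to the star. The reconstructed Lyapunov dimension then lies between $D$ and the true Lyapunov dimension. It is exact whenever the Kaplan–Yorke equality holds.

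Some limits remain. The theorems are asymptotic and give no required record length. They produce countably many patches rather than one global phase-space. They control synthetic signals of any fixed length, but not the infinite-time attractor of a fitted map. They also leave open fits with more delays than the integer just above $D$, and we give no efficient algorithm for the consensus fit.
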